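\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lp}{\mathcal L_{per}}
\newcommand{\La}{\mathcal L_\alpha}
\newcommand{\dd}[1]{\langle #1\rangle}

\begin{document}
\title[Weyl-Titchmarsh formula: the sharp decay condition]
{Sharp decay condition in the Weyl-Titchmarsh type formula for periodic
Schr\"odinger operator with Wigner-von Neumann potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic Schr\"odinger operator on the half-line is perturbed by a summable
potential and by $g(x)\sin(2\omega x+\delta)$, where $g$ has bounded variation.
Asymptotics of generalized eigenvectors and a Weyl-Titchmarsh type formula are
obtained for every $\omega$ under the condition $\sum_n g^*(n!)^2<\infty$,
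where $g^*$ is the decreasing rearrangement of $|g|$. The condition is shown to
be sharp: if it fails and $g'$ has power decay, then for almost every $\omega$
and a generic periodic background the absolutely continuous spectrum is empty.
For $g(x)=(\log (x+2))^{-\beta}$ the condition means $\beta>\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Let $q$, $g$, $q_1$ be real functions such that $q$ has period $a$ and belongs
to $L_1(0;a)$, $g$ is bounded and tends to zero, and $q_1\in L_1(\R_+)$. For
$\omega,\delta\in\R$ and $\alpha\in[0;\pi)$ we study the operator
\[
 \La:=-\frac{d^2}{dx^2}+q(x)+g(x)\sin(2\omega x+\delta)+q_1(x)
\]
in $L_2(\R_+)$ with the boundary condition
$\psi(0)\cos\alpha-\psi'(0)\sin\alpha=0$. We write $\rho_\alpha$ for its
spectral measure and $\varphi_\alpha(x,\lambda)$ for the solution of its
spectral equation with $\varphi_\alpha(0)=\sin\alpha$,
$\varphi_\alpha'(0)=\cos\alpha$. The Bloch solutions and the quasi-momentum of
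the operator $\Lp=-d^2/dx^2+q$ on $\R$ are denoted by $\psi_\pm(x,\lambda)$ and
$k(\lambda)$.

Kurasov and Simonov \cite{KS} expressed the density $\rho_\alpha'$ through the
asymptotics of $\varphi_\alpha$ for $g(x)=c(x+1)^{-\gamma}$ with
$\frac12<\gamma\le1$ and $2a\omega/\pi\notin\Z$. Our purpose is to find exactly
how slowly $g$ may decay. Let
\[
 g^*(x):=\inf\{s>0:\ \operatorname{mes}\{|g|>s\}\le x\}
\]
be the decreasing rearrangement of $|g|$. The answer is the condition
\begin{equation}\label{cond}
 \sum_{n=1}^\infty g^*(n!)^2<\infty,\quad\text{or equivalently}\quad
 \int_{10}^\infty\frac{g^*(x)^2\,dx}{x\log\log x}<\infty .
\end{equation}

\begin{thm}\label{main}
Let $\omega\in\R$ and let $g$ have bounded variation and satisfy \eqref{cond}.
There is a set $\mathcal E$ of Lebesgue measure zero such that for every
$\lambda\in\sigma(\Lp)\setminus\mathcal E$ there exist $A_\alpha(\lambda)\ne0$
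and a real function $\Phi(x,\lambda)=o(x)$ with
\begin{equation}\label{asym}
 \begin{pmatrix}\varphi_\alpha\\ \varphi_\alpha'\end{pmatrix}
 =A_\alpha e^{-i\Phi}\begin{pmatrix}\psi_-\\ \psi_-'\end{pmatrix}
 +\overline{A_\alpha}e^{i\Phi}\begin{pmatrix}\psi_+\\ \psi_+'\end{pmatrix}
 +o(1)\quad\text{as }x\to\infty .
\end{equation}
The singular part of $\rho_\alpha$ gives no weight to
$\sigma(\Lp)\setminus\mathcal E$, and for almost all $\lambda\in\sigma(\Lp)$
\begin{equation}\label{WT}
 \rho_\alpha'(\lambda)=
 \frac1{2\pi|W(\psi_+(\lambda),\psi_-(\lambda))|\,|A_\alpha(\lambda)|^2}.
\end{equation}
In addition:
\begin{enumerate}
\item[(a)] If $g(x)=O((\log x)^{-\beta})$ with $\beta>\frac12$, then
$\mathcal E$ has Hausdorff dimension at most $\frac1{2\beta}$.
\item[(b)] If $g\in L_p$ for an integer $p\ge2$, one can take
\[
 \mathcal E=\{\lambda:\ k(\lambda)-ma\omega\in\pi\Z
 \text{ for an integer }m,\ |m|<p\}.
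\]
If $p=2$ and $a\omega/\pi\notin\Z$, one can take $\Phi=0$.
\item[(c)] If $a\omega/\pi$ is rational, then \eqref{cond} is not needed, and
one can take $\mathcal E=\{\lambda:k(\lambda)\in a\omega\Z+\pi\Z\}$.
\end{enumerate}
\end{thm}

The main theorem of \cite{KS} is contained in the case $p=2$ of (b). The second
result shows that \eqref{cond} cannot be weakened.

\begin{thm}\label{conv}
Let $g$ be locally absolutely continuous with $g'(x)=O(x^{-\nu})$ for some
$\nu>0$, and let \eqref{cond} fail. Then the following statements hold for
almost every $\omega$, and also for every $\omega$ such that $a\omega/\pi$ is
badly approximable.
\begin{enumerate}
\item[(a)] Let $q_0\in L_1(0;a)$ be a real periodic function whose Fourier
coefficients satisfy
\begin{equation}\label{four}
 |\hat q_0(l)|\ge l^{-Cl}\quad\text{for some $C$ and all large }l .
\end{equation}
Then for almost every $t\in\R$ the operator $\La$ with $q=tq_0$ has no
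absolutely continuous spectrum.
\item[(b)] The operator $\La$ has no absolutely continuous spectrum for a dense
$G_\delta$ set of real $q\in L_1(0;a)$.
\end{enumerate}
\end{thm}

For example, take $g(x)=(\log(x+2))^{-\beta}$. If $\beta>\frac12$, formula
\eqref{WT} holds for all $q$ and $\omega$. If $0<\beta\le\frac12$,
$\omega=\pi\sqrt2$ and $q(x)=t\{x\}$, then for almost every $t$ the spectrum is
purely singular. Some restrictions on $\omega$ and $q$ in Theorem \ref{conv}
are unavoidable, because Theorem \ref{main}(c) applies to rational
$a\omega/\pi$ and, after a choice of the period, to constant $q$. We do not
know whether the conclusion of Theorem \ref{conv} holds for every nonconstant
$q$.

Informally, the factorials arise as follows. Where $g$ is close to a constant
$s$, the potential is nearly quasi-periodic. The resonance
$k\in na\omega+\pi\Z$ opens a gap of width roughly $s^n$, displaced by an amount
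of order $s^2$. When $s$ is a negative power of $n$, this gap is felt only on
distances like $n!$. From there on it sweeps an interval of energies of length
about $g(n!)^2$, and \eqref{cond} is the Borel-Cantelli condition for these
intervals.

Wigner-von Neumann perturbations of a periodic operator were studied for
$\gamma>\frac12$ by Kurasov and Naboko \cite{KN}. The formula of \cite{KS} was
then used in \cite{NS,Sim} to describe the zeros of the density. The strongest
earlier result on slow decay known to us is due to Lukic and Ong \cite{LO}, who
extended the work \cite{Lu} on $q=0$. They allow many frequencies, require the
amplitudes to be of bounded variation and in $L_p$ with $p<\infty$, and prove
that the Pr\"ufer amplitude converges away from the resonances. Part (b) of
Theorem \ref{main} is thus close to their work, while the spectral type in (c)
goes back to Stolz \cite{St}. These two cases are included because they need no
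separate method. What is new is the range beyond all $L_p$, where resonances of
all orders take part and are dense in the spectrum, together with the converse.
Last \cite{La} showed that decaying perturbations of bounded variation can
destroy the absolutely continuous spectrum of certain nonperiodic discrete
operators.

Our reduction to Levinson form descends from the Harris-Lutz method \cite{HL}.
It uses the elimination of nonresonant harmonics known from the theory of
quasi-periodic cocycles (compare \cite{HY}), with an order of truncation that
grows as in Nekhoroshev-type estimates. The lemma on Weyl functions in
Section \ref{s6} is a local form of an idea of Breimesser and Pearson
\cite{BP}, see also \cite{Re}.

\section{Preliminaries}

A change of scale does not affect the hypotheses, so we put $a=1$. We use the
notation $\dd x:=\operatorname{dist}(x,\pi\Z)$, $W(f_1,f_2):=f_1'f_2-f_1f_2'$,
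\[
 D(\kappa):=\operatorname{diag}(e^{i\kappa},e^{-i\kappa}),
\]
and $e_1,e_2$ for the standard basis of $\mathbb C^2$. Positive constants $C,c$
may change from line to line.

We recall some facts of Floquet theory \cite{Ea}. The function $k$ maps the
interiors of the spectral zones onto $(0;\pi),(\pi;2\pi),\dots$, analytically
and with positive derivative. Inside the zones
\[
 \psi_\pm(x+1)=e^{\pm ik}\psi_\pm(x),\quad \psi_-=\overline{\psi_+},\quad
 W(\psi_+,\psi_-)\in i\R_+ .
\]
Formula \eqref{WT} does not depend on the normalization of $\psi_\pm$, and we
choose $\psi_\pm(0)=1$. Let $\Psi$ be the matrix with the columns
$(1,\psi_+'(0))^T$ and $(1,\psi_-'(0))^T$. For a solution $y$ of the spectral
equation of $\La$ put $v_n:=\Psi^{-1}(y(n),y'(n))^T$. Then
\[
 v_{n+1}=T_nv_n,\qquad\det T_n=1 ,
\]
and $T_n$ is \emph{of real type}, which means that it has the form
$\left(\begin{smallmatrix}z_1&z_2\\ \bar z_2&\bar z_1\end{smallmatrix}\right)$.

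Let $T(z,\zeta)$ be the transfer matrix over $[0;1]$, in the same basis, for
the potential $q(x)+\frac12(ze^{2i\omega x}+\zeta e^{-2i\omega x})$. It is
entire in $(z,\zeta)$, $\det T=1$ and $T(0,0)=D(k)$. For any function of
$(z,\zeta)$ we write
\[
 F[s,\theta]:=F(se^{i\theta},se^{-i\theta}),
\]
and $F^+$ denotes the result of the shift $\theta\mapsto\theta+2\omega$. With
$\theta_n:=2\omega n+\delta-\frac\pi2$, variation of parameters gives
\begin{equation}\label{freeze}
 T_n=T[s,\theta_n]+O\Bigl(\int_n^{n+1}(|g-s|+|q_1|)\,dx\Bigr),
\end{equation}
uniformly for bounded real $s$ and locally uniformly in $k$.

Let $|\cdot|$ be the maximal row sum norm of a matrix. For $h\ge0$ and
$F(\theta)=\sum_m F_me^{im\theta}$ put $\|F\|_h:=\sum_m|F_m|e^{h|m|}$. This is
a Banach algebra norm. If $F(z,\zeta)$ is analytic near the origin and vanishes
there to order $j$, then for small $|s|e^h$
\begin{equation}\label{norm}
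 \|F[s,\cdot]\|_h\le C(|s|e^h)^j .
\end{equation}
A power series in $s$ is called \emph{admissible} if its coefficient at $s^j$
is a trigonometric polynomial in $\theta$ of degree at most $j$. Every
$F[s,\theta]$ is admissible.

\section{Reduction to a discrete system of Levinson form}

Let $D=D(\kappa)$, $\kappa\in\mathbb C$. The operator $Y\mapsto Y^+D-DY$
multiplies the $m$-th harmonic of the entry $(j,l)$ by the \emph{divisor}
$e^{2im\omega}D_{ll}-D_{jj}$. For the entries $(1,2)$, $(2,1)$ and the diagonal
entries its modulus is at least
\begin{equation}\label{div}
 \dd{\Re\kappa-m\omega},\qquad\dd{\Re\kappa+m\omega},\qquad
 e^{-|\Im\kappa|}\dd{m\omega},
\end{equation}
respectively. Let $\mathcal N$ be a set of triples $(j,l,m)$ that is invariant
under $(j,l,m)\mapsto(3-j,3-l,-m)$, and let $P$ be the projection onto the
corresponding entries and harmonics.

\begin{lem}\label{elim}
Suppose that the divisors on $\mathcal N$ have modulus at least $\tau>0$ and
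that $\|F\|_h\le\tau/10$. Then there are $Y$ and $Z$ with $PZ=0$ and
\begin{equation}\label{conj}
 (D+F)(I+Y)=(I+Y^+)(D+Z).
\end{equation}
In each of the norms $\|\cdot\|_0$ and $\|\cdot\|_h$,
\[
 \|Y\|\le2\|F\|/\tau,\quad\|Z\|\le2\|F\|,\quad
 \|Z-(1-P)F\|\le6\|F\|^2/\tau .
\]
Analytic dependence on parameters and admissibility pass from $\kappa,F$ to
$Y,Z$. If $\kappa$ is real and $F$ is of real type, then so are $Y$ and $Z$.
\end{lem}

\begin{proof}
Let $\Gamma$ be $P$ followed by division by the divisors, so that
$\|\Gamma\|\le1/\tau$. With $Y=\Gamma X$ and $Z=(1-P)X$, equation \eqref{conj}
becomes
\[
 X=F+F\,\Gamma X-(\Gamma X)^+(1-P)X .
\]
On the ball $\|X\|\le2\|F\|$, in either norm, the sum of the last two terms has
norm at most $6\|F\|^2/\tau$ and Lipschitz constant at most
$5\|F\|/\tau\le\frac12$. Hence the iterations starting from $X=0$ converge. Each
iterate has the properties listed at the end of the lemma, and so does the limit.
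\end{proof}

The next lemma isolates the displacement of the quasi-momentum.

\begin{lem}\label{second}
Let $2\omega\notin\pi\Z$ and $k-m\omega\notin\pi\Z$ for $|m|\le2$. There are a
real number $d$ and a matrix polynomial $B(z,\zeta)$, with $B(0,0)=I$ and of
real type for $\zeta=\bar z$, such that
\[
 (B^+)^{-1}TB=D(k+dz\zeta)+F(z,\zeta),
\]
where $F$ is analytic near the origin and vanishes there to third order. These
objects are analytic in any parameters in which $k$ and $T$ are analytic.
\end{lem}

\begin{proof}
The monomials of degrees one and two carry the harmonics $\pm1$ and $0,\pm2$. By
\eqref{div} the only zero divisors among them belong to the diagonal entries of
$z\zeta$. Choosing successively the linear and the quadratic terms of $B$, we
remove everything else and are left with
\[
 D(k)\bigl(I+z\zeta\operatorname{diag}(c_+,c_-)\bigr)
\]
up to third order, where $c_-=\overline{c_+}$. The determinant of
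$(B^+)^{-1}TB$ is $\det B/\det B^+$. Its logarithm has no term $z\zeta$,
because this monomial is invariant under the shift. Hence $c_++c_-=0$, and
$c_\pm=\pm id$ with real $d$. The construction preserves analyticity.
\end{proof}

We now specify $\mathcal E$. In the cases (b) and (c) of Theorem \ref{main} it
is the set given there. In the remaining \emph{general case}, where $\omega/\pi$
is irrational and \eqref{cond} holds, put $s_j:=g^*(j!)+2^{-j}$. This sequence
decreases and $\sum s_j^2<\infty$, so $js_j^2\to0$. We let $\mathcal E$ consist
of all $\lambda\in\sigma(\Lp)$ for which the relation
\begin{equation}\label{good}
 s_j^{-2}\min_{|m|\le8j}\dd{k(\lambda)-m\omega}\to\infty
 \quad\text{as }j\to\infty
\end{equation}
fails. If $\lambda\in\mathcal E$ and $k\notin\omega\Z+\pi\Z$, then for some $C$
the inequality $\dd{k-m\omega}\le Cs^2_{\lceil|m|/8\rceil}$ has infinitely many
solutions $m$. By the Borel-Cantelli lemma $\mathcal E$ has measure zero. In the
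case (a) we have $\sum s_j^{2b}<\infty$ for every $b>\frac1{2\beta}$, and the
same covering gives the bound on the dimension.

\begin{thm}\label{red}
In each of these cases let $\lambda\in\sigma(\Lp)\setminus\mathcal E$. There are
matrices $V_n\to I$ with $\det V_n=1$ and real numbers $\Delta_n\to0$ such that
\[
 V_{n+1}^{-1}T_nV_n=D(k+\Delta_n)+R_n,\qquad\sum_n|R_n|<\infty .
\]
In the case (b) with $p=2$ and $\omega\notin\pi\Z$ the series $\sum\Delta_n$
converges.
\end{thm}

\begin{proof}
Only large $n$ matter.

\emph{1. Division into blocks.} Let $g_n$ be a point of smallest modulus in the
closure of $g([n;n+1))$. Then $|g_n|\le|g|$ on $[n;n+1)$, the sequence $g_n$ has
bounded variation, and $T_n-T[g_n,\theta_n]$ is summable by \eqref{freeze}.
Starting from a large $n_0$, let $n_{i+1}$ be the first $n>n_i$ with
$|g_n-g_{n_i}|>\frac12|g_{n_i}|$. Put $r(n):=2|g_{n_i}|$ for $n_i\le n<n_{i+1}$.
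A block can be infinite only if $g_n$ vanishes on it. We have
\begin{equation}\label{blocks}
 \frac{r(n)}4\le|g_n|\le r(n),\qquad
 \sum_ir(n_i)\le4\sum_n|g_{n+1}-g_n|<\infty .
\end{equation}

\emph{2. Transformation on one scale.} For each small $r>0$ we construct
$U_r(s,\theta)$, analytic in $|s|<2r$ and of real type for real $s$, such that
\begin{equation}\label{scale}
 \|U_r-I\|_0\le Cr,\qquad
 (U_r^+)^{-1}T[s,\cdot]U_r=\text{diagonal}+O(\epsilon(r)),
\end{equation}
where the constants do not depend on $r$ and $\sum_n\epsilon(r(n))<\infty$. For
$r=0$ we take $U_0=I$, $\epsilon(0)=0$.

In the case (c) apply Lemma \ref{elim} with $\kappa=k$, $F=T-D(k)$, $h=0$, and
with $\mathcal N$ consisting of all off-diagonal triples. The divisors take
finitely many values, all nonzero. We get $U_r=I+Y$ and $\epsilon=0$.

In the case (b) use the same $\kappa$ and $F$, the off-diagonal triples with
$|m|<p$, and $e^h=c/r$ with a small fixed $c$. The lemma applies by
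\eqref{norm}. The off-diagonal part of $Z$ is at most $e^{-hp}\|Z\|_h$, so that
$\epsilon(r)=r^p$. This is summable by \eqref{blocks}.

In the general case define $j$ by $s_{j+1}<r/4\le s_j$. For small $r$ the number
$j$ is large, and by \eqref{good}
\[
 \dd{k-m\omega}\ge16(4|d|+1)s_j^2\ge(4|d|+1)r^2,\qquad|m|\le8j .
\]
Take $F$ from Lemma \ref{second}, $\kappa=k+ds^2$, and the off-diagonal triples
with $|m|\le8j$. By \eqref{div} we can put $\tau=r^2$. With $e^h=r^{-1/4}$,
estimate \eqref{norm} gives
\[
 \|F\|_h\le Cr^{9/4}\le\tau/10,\qquad\|F\|_0\le Cr^3 .
\]
Hence $\|Y\|_0\le Cr$, and $U_r=B(I+Y)$ satisfies \eqref{scale} with
\[
 \epsilon(r)=e^{-8jh}=r^{2j}\le(16s_j^2)^j\le j^{-j}.
\]
If $r(n)$ corresponds to a given $j$, then $|g|>s_{j+1}>g^*((j+1)!)$ on
$[n;n+1)$. There are at most $(j+1)!$ such $n$. Therefore
\[
 \sum_n\epsilon(r(n))\le\sum_j(j+1)!\,j^{-j}<\infty .
\]

\emph{3. Matching.} Put $\widetilde V_n:=U_{r(n)}(g_n,\theta_n)$. By the Cauchy
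estimate $|\partial_sU_r|\le C$ for $|s|\le r$. The difference
$\widetilde V_{n+1}-U_{r(n)}(g_n,\theta_n+2\omega)$ is therefore
$O(|g_{n+1}-g_n|)$ inside a block. At the end of a block it is
$O(r(n)+r(n+1))$. By \eqref{blocks} it is summable. Let
$V_n:=\widetilde V_n/(\det\widetilde V_n)^{1/2}$. The matrices
$V_{n+1}^{-1}T_nV_n$ are of real type, have determinant one, tend to $D(k)$, and
have summable off-diagonal entries. So the moduli of their diagonal entries
differ from one by a summable sequence, which gives the required form.

In the case (b) with $p=2$ the last estimate of Lemma \ref{elim} gives
$Z_{11}=F_{11}+O(r^2)$. Thus, up to a summable sequence,
$\Delta_n=g_n\Im(c_1e^{i\theta_n}+c_2e^{-i\theta_n})$ with constant $c_1,c_2$.
If $e^{2i\omega}\ne1$, summation by parts shows that $\sum\Delta_n$ converges.
\end{proof}

\section{Asymptotics of $\varphi_\alpha$ and the formula for the spectral density}

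\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda\in\sigma(\Lp)\setminus\mathcal E$. Put
$\Phi(n):=\sum_{j<n}\Delta_j$ and interpolate linearly between the integers. By
Theorem \ref{red} the vectors $w_n:=D(kn+\Phi(n))^{-1}V_n^{-1}v_n$ satisfy
$w_{n+1}=(I+O(|R_n|))w_n$. Hence $w_n=\Pi_nv_0$, where the matrices $\Pi_n$ have
determinant one and converge to a limit $\Pi$. The solution $u$ with
$v_0=\Pi^{-1}e_1$ satisfies
\[
 (u,u')=e^{i\Phi}(\psi_+,\psi_+')+o(1)
\]
at the integers. This relation extends to all $x$, because both $\Delta_n$ and
the norm of the perturbation in $L_1(n;n+1)$ tend to zero. In particular,
$W(u,\bar u)=W(\psi_+,\psi_-)=:W_0$. The real solution $\varphi_\alpha$ equals
$A_\alpha\bar u+\overline{A_\alpha}u$ with some $A_\alpha\ne0$, which proves
\eqref{asym}. If $\Phi$ has a finite limit, it can be absorbed into $A_\alpha$.

It follows that for every nontrivial solution $y$ the integrals
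$\int_n^{n+1}|y|^2$ are bounded and bounded away from zero. So no solution is
subordinate. By \cite{GP} the singular part of $\rho_\alpha$ is carried by the
set where $\varphi_\alpha$ is subordinate, and the assertion about this part
follows.

Since $u$ is not a multiple of a real solution, we can write
$u=c_0(\varphi_{\alpha+\pi/2}+\widetilde m\varphi_\alpha)$. Here
$c_0=W(\varphi_\alpha,u)=-A_\alpha W_0$ and $W_0=2i|c_0|^2\Im\widetilde m$. Thus
\[
 \Im\widetilde m(\lambda)=\frac1{2|W_0|\,|A_\alpha(\lambda)|^2}.
\]
For the Weyl function $m_\alpha$ we have
$\pi\rho'_\alpha(\lambda)=\Im m_\alpha(\lambda+i0)$ almost everywhere. It remains
to show that $m_\alpha(\lambda+i0)=\widetilde m(\lambda)$ almost everywhere on
$\sigma(\Lp)$.

Let $m^{(n)}$ be the Weyl function obtained when the potential is replaced by
$q$ on $[n;\infty)$. Since we are in the limit point case,
$m^{(n)}\to m_\alpha$ in $\mathbb C_+$. Inside the zones, $m^{(n)}(\lambda+i0)$
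corresponds to the solution with $v_n=e^{i(kn+\Phi(n))}e_1$. For these solutions
$w_n\to e_1$, so their initial vectors $\Pi_n^{-1}w_n$ tend to $\Pi^{-1}e_1$.
Hence $m^{(n)}(\lambda+i0)\to\widetilde m(\lambda)$ on
$\sigma(\Lp)\setminus\mathcal E$. The functions $(m^{(n)}-i)/(m^{(n)}+i)$ are
bounded by one, and the Poisson kernels span a dense subspace of $L_1(\R)$. So
their boundary values converge weak-$*$ to those of
$(m_\alpha-i)/(m_\alpha+i)$. By dominated convergence the weak-$*$ limit agrees
almost everywhere on $\sigma(\Lp)$ with the pointwise one.
\end{proof}

\section{Resonances of high order}

In this section we estimate from below the gaps opened by the resonances. Let
$q=tq_0$, where $q_0$ satisfies \eqref{four}. Let $\omega>0$ be such that
\begin{equation}\label{dioph}
 \dd{m\omega}\ge c|m|^{-11/10},\qquad m\ne0 .
\end{equation}
Fix one of the intervals $(0;\pi),(\pi;2\pi),\dots$, call it $\mathcal I$, and
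use $k\in\mathcal I$ as the spectral parameter. Inside a zone the derivative of
the discriminant and the off-diagonal entries of the monodromy matrix do not
vanish. Hence $\lambda$, $\Psi$ and $T$ extend analytically in $(k,t)$ to a
complex neighbourhood of $\mathcal I\times\R$. We need a standard fact.

\begin{lem}\label{remez}
Let a domain $\Omega\subset\mathbb C$ contain a compact set $\mathcal K$ and a
compact real interval $J$. There is $C$ such that, for every $Q>0$ and every $f$
analytic in $\Omega$ with $|f|\le1$ and $\max_{\mathcal K}|f|\ge e^{-Q}$,
\[
 \int_J\bigl|\log|f(t)|\bigr|\,dt\le CQ .
\]
\end{lem}

\begin{proof}
The functions $Q^{-1}\log|f|$ are subharmonic and nonpositive, and their maxima
on $\mathcal K$ are at least $-1$. Such a family is precompact in
$L_{1,loc}(\Omega)$ \cite[Theorem 4.1.9]{Ho}. Near $J$ each of them is therefore
the sum of a uniformly bounded harmonic function and the logarithmic potential
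of a measure of uniformly bounded mass. It remains to note that
$\int_J|\log|t-w||\,dt$ is locally bounded in $w$.
\end{proof}

Let $k_n$ be the point of $n\omega+\pi\Z$ in $\mathcal I$. For $k=k_n$ consider
the relation
\begin{equation}\label{bn}
 T(z,0)\,\mathbf y(z)=e^{-ik}\mathbf y(e^{2i\omega}z)+b_nz^ne_1+O(z^{n+1}),
 \qquad\mathbf y(0)=e_2,
\end{equation}
for a number $b_n$ and a vector series $\mathbf y=\sum\mathbf y_jz^j$. If
$T(z,0)=\sum T^{(j)}z^j$, it reads
\begin{equation}\label{rec}
 \bigl(D(k)-e^{-ik+2ij\omega}\bigr)\mathbf y_j
 +\sum_{l=1}^jT^{(l)}\mathbf y_{j-l}=
 \begin{cases}0,&1\le j<n,\\ b_ne_1,&j=n.\end{cases}
\end{equation}
The diagonal entries of the first matrix have moduli $2|\sin(n-j)\omega|$ and
$2|\sin j\omega|$. So \eqref{bn} is solvable and determines $b_n=b_n(t)$
uniquely. It also determines $\mathbf y_1,\dots,\mathbf y_n$, apart from the
first component of $\mathbf y_n$, which is free.

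\begin{lem}\label{lead}
Let $k_0\in\mathcal I$ and $2k_0\notin\omega\Z+\pi\Z$. Let $\mathcal S$ be an
infinite set of positive integers along which $k_n\to k_0$. Then for almost
every $t\in\R$ we have $d(k_0,t)\ne0$, and there is $M>0$ such that
$|b_n(t)|\ge n^{-Mn}$ for infinitely many $n\in\mathcal S$.
\end{lem}

\begin{proof}
\emph{1. The displacement.} The first column $\mathbf y$ of $B$ satisfies
$T\mathbf y=e^{i(k+dz\zeta)}\mathbf y^+$ modulo terms of third order, and
$\mathbf y(0,0)=e_1$. This relation determines the linear terms of $\mathbf y$
and then $d$. For $t=0$ we have $\lambda=k^2$ and $\psi_\pm=e^{\pm ikx}$. In this
case the relation is satisfied by the Cauchy data of an approximate solution
\[
 e^{i(k+dz\zeta)x}\bigl(1+a_+ze^{2i\omega x}+a_-\zeta e^{-2i\omega x}
 +a_+'z^2e^{4i\omega x}+a_-'\zeta^2e^{-4i\omega x}\bigr).
\]
Substitution into the differential equation gives
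$a_\pm=-1/(8\omega(\omega\pm k))$ and $4kd+a_++a_-=0$. Hence
$d(k,0)=1/(16k(\omega^2-k^2))\ne0$, and the analytic function $d(k_0,\cdot)$ has
only isolated zeros.

\emph{2. An upper bound.} Fix $t_0>0$ and a small connected complex
neighbourhood $\Omega$ of $[-t_0;t_0]$. The coefficients $T^{(l)}$ are uniformly
bounded for $t\in\Omega$ and $k$ near $k_0$. By \eqref{rec} and \eqref{dioph},
$|\mathbf y_j|\le(1+Cn^{11/10})^j$ for $j<n$. So $|b_n|\le n^{2n}$ in $\Omega$
for large $n\in\mathcal S$.

\emph{3. The derivative at $t=0$.} Write $k=k_n=n\omega-\pi l$. Then
$l\to\infty$ and $l\le Cn$. All series in $z$ are now taken modulo $z^{n+1}$.
Let $y(x,z,t)$ solve
\[
 -y''+\bigl(tq_0+\tfrac z2e^{2i\omega x}\bigr)y=\lambda(k,t)y
\]
with the Cauchy data $\Psi\mathbf y(z)$ at $x=0$. For $t=0$ this equation has
the solution
\[
 y^0=e^{-ikx}\sum_jc_jz^je^{2ij\omega x},\qquad c_0=1,\quad
 8j\omega(j\omega-k)c_j=-c_{j-1},
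\]
and $y^0(x+1,z)=e^{-ik}y^0(x,e^{2i\omega}z)$. Hence $b_n(0)=0$, and we can fix
the free component of $\mathbf y_n$ so that $y=y^0$ for $t=0$.

Denote by a dot the derivative in $t$ at zero, and put $w(x,z):=W(\dot y,y^0)$.
The equation gives $w'=(q_0-\dot\lambda)(y^0)^2$, while \eqref{bn} gives
\[
 w(1,z)=e^{-2ik}w(0,e^{2i\omega}z)+2ike^{-ik}\dot b_nz^n .
\]
Write $(y^0)^2=\sum_j\gamma_jz^je^{2i(j\omega-k)x}$. Since
$e^{2i(n\omega-k)}=1$, the coefficient at $z^n$ in $w(1,z)-w(0,z)$ equals
\begin{equation}\label{der}
 2ike^{-ik}\dot b_n=\gamma_n\int_0^1(q_0-\dot\lambda)e^{2\pi ilx}dx
 =\gamma_n\overline{\hat q_0(l)} .
\end{equation}
The square $f$ of a solution of $y''=Vy$ satisfies $f'''=4Vf'+2V'f$. For
$V=\frac z2e^{2i\omega x}-k^2$ this yields
\[
 \gamma_0=1,\qquad
 \gamma_j=-\frac{(2j-1)\omega-2k}{4j\omega(j\omega-k)(j\omega-2k)}\,\gamma_{j-1}.
\]
As $2k_0\notin\omega\Z$, for $k$ near $k_0$ the denominators do not vanish and
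the numerators are bounded away from zero. So $|\gamma_n|\ge(cn^{-3})^n$. By
\eqref{der} and \eqref{four}, $|\dot b_n|\ge n^{-Cn}$ for large $n\in\mathcal S$.

\emph{4. Conclusion.} By the Cauchy estimate, Lemma \ref{remez} applies to
$n^{-2n}b_n$ with a small disc around zero as $\mathcal K$ and with
$Q=Cn\log n$. Fatou's lemma gives
\[
 \int_{-t_0}^{t_0}\liminf_{n\in\mathcal S}
 \frac{\bigl|\log|n^{-2n}b_n(t)|\bigr|}{n\log n}\,dt<\infty .
\]
So the lower limit is finite almost everywhere, and $t_0$ was arbitrary.
\end{proof}

Next we show that a gap sweeps a set of measure comparable to $r^2$ while the
amplitude runs through $[r/2;r]$. Put
\[
 H(\xi,\phi):=\begin{pmatrix}i\xi&e^{i\phi}\\ e^{-i\phi}&-i\xi\end{pmatrix}.
\]

\begin{lem}\label{gap}
Fix $t\in\R$ and $k_0\in\mathcal I$ with $2k_0\notin\omega\Z+\pi\Z$ and
$d(k_0,t)\ne0$. Let $n\to\infty$ along a sequence on which, with some $r=r_n$
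and a fixed $M>0$,
\begin{equation}\label{hyp}
 n^{-1}\le r\le n^{-1/2},\qquad|k_n-k_0|\le r^2,\qquad|b_n(t)|\ge n^{-Mn}.
\end{equation}
Then there are constants $C,c,M_1$ and, for large $n$, sets
$E_n\subset(k_0-Cr^2;k_0+Cr^2)$ of measure at least $cr^2$ with the following
property. For each $k_*\in E_n$ there are $s\in[r/2;r]$,
$\eta\in[n^{-M_1n};Cr^3]$ and real $\phi,\mu$ with $|\mu|=1+o(1)$ such that for
$k=k_*+\xi\eta$, $-1\le\xi\le1$,
\begin{equation}\label{model}
 \begin{gathered}
 S(\theta+2\omega)^{-1}T[s,\theta]S(\theta)
 =\mu\bigl(I+\eta H(\xi,\phi)+o(\eta)\bigr),\\
 S(\theta)=(I+o(1))D(n\theta/2).
 \end{gathered}
\end{equation}
Here $S$ may depend on $k$, and the estimates are uniform in $k_*$, $\xi$ and
$\theta\in\R$.
\end{lem}

\begin{proof}
\emph{1. Reduction to a constant matrix.} Apply Lemma \ref{second} for $k$ near
$k_0$. Take $\kappa=k+d(k)s^2$ as a new parameter, so that $k$ is an analytic
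function of $(s,\kappa)$ near $(0,k_0)$. Let $N:=\lfloor n\log n\rfloor$ and
$\tau:=cN^{-11/10}$, with $c$ so small that $\dd{m\omega}\ge2\tau$ for
$0<|m|\le2N$. We work in the complex domain $|s|<2r$, $|\kappa-k_n|<\tau$.

Let $\mathcal N$ consist of all triples with $|m|\le N$ except $(1,1,0)$,
$(2,2,0)$, $(1,2,n)$ and $(2,1,-n)$. By \eqref{div} their divisors are at least
$\tau$. For $e^h=r^{-1/4}$ we have
$\|F\|_h\le Cr^{9/4}\le Cn^{-9/8}=o(\tau)$. Lemma \ref{elim} provides
$U:=B(I+Y)=I+o(1)$ with
\begin{equation}\label{UZ}
 T[s,\cdot]\,U=U^+(D(\kappa)+Z).
\end{equation}
The harmonics of $Z$ with $|m|>N$ contribute at most $r^{N/4}$. Conjugation by
$D(n\theta/2)$ makes the other four terms of $Z$ constant. With
$S:=U\,D(n\theta/2)$ we obtain
\begin{equation}\label{const}
 \begin{gathered}
 (S^+)^{-1}T[s,\cdot]S=\pm\,\mathcal C(s,\kappa)+O(r^{N/4}),\\
 \mathcal C(s,\kappa)=D(\kappa-k_n)+K(s,\kappa),
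 \end{gathered}
\end{equation}
where the sign is $e^{i(k_n-n\omega)}$. The matrix $K$ does not depend on
$\theta$, is analytic, and is of real type for real arguments. It satisfies
$|K|\le C|s|^3$, and hence $|\partial_\kappa K|\le Cr^3/\tau=o(1)$ for
$|\kappa-k_n|\le\tau/2$.

\emph{2. The centre of the gap.} By Rouch\'e's theorem the equation
$\mathcal C_{11}=\mathcal C_{22}$, that is,
$2i\sin(\kappa-k_n)=K_{22}-K_{11}$, has a unique root $\kappa(s)$ in
$|\kappa-k_n|<\tau/2$. This root is analytic in $|s|<2r$, is real for real $s$,
and equals $k_n+O(|s|^3)$. The corresponding value of $k$ is
$k_*(s)=k_n-d(k_0)s^2+O(r^3)$, with $k_*(0)=k_n$. By the Cauchy estimate,
\begin{equation}\label{speed}
 k_*'(s)=-2d(k_0)s+O(r^2),\qquad|s|\le r .
\end{equation}

\emph{3. The width of the gap.} Let $\chi(s):=K_{12}(s,\kappa(s))$. We claim
that its Taylor coefficient at $s^n$ has modulus $|b_n|$. After the substitution
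$\kappa=\kappa(s)$ all terms of \eqref{UZ} are admissible. On admissible series
the map
\[
 \sum_j\sum_{|m|\le j}F_{jm}s^je^{im\theta}\mapsto\sum_jF_{jj}z^j
\]
is multiplicative. It sends $T[s,\theta]$ to $T(z,0)$ taken at $k=k_n$, and $U$
to a series $I+O(z)$. It sends $D(\kappa)+Z$ to
$D(k_n)+b\,z^ne_1e_2^T+O(z^{N+1})$, where $b$ is the coefficient of
$s^ne^{in\theta}$ in $Z_{12}$. The second column of the image of \eqref{UZ} is
then a relation of the form \eqref{bn}. So $b=b_n$, which proves the claim.

Consequently $\max_{|w|\le1}|\chi(rw)|\ge|b_n|r^n\ge n^{-(M+1)n}$, while
$|\chi(rw)|\le Cr^3\le1$ for $|w|<2$. By Lemma \ref{remez} and Chebyshev's
inequality there is $M_1$ such that $|\chi(s)|\ge n^{-M_1n}$ on a subset of
$[r/2;r]$ of measure at least $r/4$. Let $E_n$ be the image of this subset under
$k_*(\cdot)$. By \eqref{speed} its measure is at least $cr^2$.

For $s$ in the subset write $\chi(s)=\eta e^{i\phi}$. The matrix
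$\mathcal C(s,\kappa(s))$ has the off-diagonal entries $\eta e^{\pm i\phi}$ and
equal real diagonal entries $1+o(1)$. If $k=k_*(s)+\xi\eta$, then
$\kappa=\kappa(s)+\xi\eta(1+o(1))$, and so
\[
 \mathcal C(s,\kappa)=\mathcal C(s,\kappa(s))
 +\eta\operatorname{diag}(i\xi,-i\xi)+o(\eta).
\]
Finally, $r^{N/4}\le n^{-N/8}=o(\eta)$. Now \eqref{model} follows from
\eqref{const}.
\end{proof}

\section{Absence of the absolutely continuous spectrum}\label{s6}

For $\lambda\in\mathbb C_+$ and $j=0,1,\dots$ let $m(j,\lambda):=y'(j)/y(j)$,
where $y$ is the square summable solution of the spectral equation. Put
\[
 f_j(\lambda):=\frac{m(j,\lambda)-i}{m(j,\lambda)+i},
\]
and keep this notation for the boundary values. For every $\alpha$ the
absolutely continuous part of $\rho_\alpha$ is carried by the set
$\Sigma:=\{\lambda\in\R:|f_0(\lambda)|<1\}$. Near a typical point of $\Sigma$
all the $f_j$ are almost constant, uniformly in $j$.

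\begin{lem}\label{weyl}
Let $\lambda_*\in\Sigma$, $\eta>0$, and let $d\mathsf P$ be the Poisson measure
of the point $\lambda_*+i\eta$. Then for all $j$
\[
 \int_\R|f_j-f_j(\lambda_*+i\eta)|^2d\mathsf P\le
 \Theta(\lambda_*,\eta):=
 \frac{4\int_\R|f_0-f_0(\lambda_*)|^2d\mathsf P}{(1-|f_0(\lambda_*)|)^2}.
\]
For almost every $\lambda_*\in\Sigma$ we have $\Theta(\lambda_*,\eta)\to0$ as
$\eta\to0$.
\end{lem}

\begin{proof}
Let $y(x,\lambda)$ be the solution with $y(0)=1$ and
$y'(0)=\overline{m(0,\lambda_*)}$. Since $(\Im y'\bar y)'=-\Im\lambda\,|y|^2$,
the ratio $\ell:=y'(j)/y(j)$ lies in the open lower half-plane for
$\Im\lambda\ge0$. So $\tilde f:=(\ell+i)/(\ell-i)$ is analytic in $\mathbb C_+$
and bounded by one. For almost every real $\lambda$ the numbers $f_j(\lambda)$
and $\overline{\tilde f(\lambda)}$ are the images of $f_0(\lambda)$ and
$f_0(\lambda_*)$ under one automorphism of the unit disc, the one induced by the
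real transfer matrix. Invariance of the pseudohyperbolic distance gives
\[
 \bigl|f_j(\lambda)-\overline{\tilde f(\lambda)}\bigr|
 \le\frac{2|f_0(\lambda)-f_0(\lambda_*)|}{1-|f_0(\lambda_*)|}.
\]
By the Poisson formula, $f_j-f_j(\lambda_*+i\eta)$ is orthogonal in
$L_2(d\mathsf P)$ to the constants and to $\overline{\tilde f}$. Its norm is
therefore at most that of $f_j-\overline{\tilde f}$, which proves the inequality.
The last assertion holds at the Lebesgue points of $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Changing $\delta$ if necessary, we consider only $\omega>0$.

\emph{1. Choice of the scales and of $\omega$.} Let
$G(x):=\sup_{x'\ge x}|g(x')|$. Then $G\ge g^*$, so $\sum G(n!)^2=\infty$. By
monotonicity,
\[
 \sum_n\min\{n^{-1},G((Ln)!)^2\}=\infty
\]
for every positive integer $L$. Hence there is a nondecreasing sequence of
integers $L_n\to\infty$ for which the nonincreasing sequence
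\[
 r_n:=\min\{n^{-1/2},G((L_nn)!)\}
\]
satisfies $\sum r_n^2=\infty$. We require of $\omega$ the estimate
\eqref{dioph} and the following property:
\begin{equation}\label{kurz}
 \text{for almost every $k$, }\ \dd{k-n\omega}<r_n^2\
 \text{ for infinitely many }n .
\end{equation}
If $\omega/\pi$ is badly approximable, then \eqref{dioph} is clear, and
Kurzweil's theorem \cite{Ku} asserts \eqref{kurz} for every nonincreasing
sequence of radii with divergent sum. Both requirements also hold for almost
every $\omega$. For \eqref{dioph} this is the Borel-Cantelli lemma. For
\eqref{kurz} it follows from the converse of that lemma and Fubini's theorem,
because the events $\dd{k-n\omega}<r_n^2$ are pairwise independent on the torus
$(k,\omega)\in(\R/\pi\Z)^2$.

\emph{2. Choice of $t$.} For almost every $k$ only finitely many of the $n$ in
\eqref{kurz} have $r_n<1/n$, since $\sum n^{-2}<\infty$. By Lemma \ref{lead} and
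Fubini's theorem, almost every $t$ has the following property: in each interval
$\mathcal I$ almost every $k_0$ satisfies the hypotheses of Lemma \ref{gap}
along some sequence of $n$. Fix such a $t$.

Suppose that $\La$ has absolutely continuous spectrum. Its essential spectrum is
$\sigma(\Lp)$, so $\Sigma$ meets some zone in a set of positive measure. By
Lemma \ref{weyl} and Egorov's theorem there is a set
$\mathcal A\subset\mathcal I$ of positive measure on which
$\lambda(k)\in\Sigma$ and $\Theta(\lambda(k),\eta)\to0$ uniformly as $\eta\to0$.
Choose a density point $k_0$ of $\mathcal A$ to which Lemma \ref{gap} applies.
For large $n$ in the corresponding sequence, $E_n$ meets $\mathcal A$. Take
$k_*\in E_n\cap\mathcal A$ together with its $s,\eta,\phi,\mu$. All of these
depend on $n$.

\emph{3. An interval on which the gap is felt.} Since $s\le G((L_nn)!)$ and $g$
is continuous and tends to zero, there is $x_*\ge(L_nn)!$ with $|g(x_*)|=s$. For
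large $n$ we have $x_*\ge n^{L_nn}$. If $g(x_*)=-s$, we add $\pi$ to all
$\theta_j$. Put $j_0:=\lceil x_*\rceil$ and $j_1:=j_0+\lfloor1/\eta\rfloor$. Then
\[
 \int_{j_0}^{j_1}|g-g(x_*)|\,dx\le C\eta^{-2}x_*^{-\nu}
 \le Cn^{(2M_1-\nu L_n)n}\to0 ,
\]
and $\int_{j_0}^{j_1}|q_1|\to0$ as well. By \eqref{freeze} and \eqref{model},
uniformly for $k=k_*+\xi\eta$ with $|\xi|\le1$,
\begin{equation}\label{prod}
 S(\theta_{j_1})^{-1}T_{j_1-1}\cdots T_{j_0}S(\theta_{j_0})
 =\mu^{j_1-j_0}\bigl(e^{H(\xi,\phi)}+o(1)\bigr).
\end{equation}

\emph{4. The contradiction.} For almost every $\xi$ the product
$T_{j_1-1}\cdots T_{j_0}$ maps the line spanned by
$\Psi^{-1}(1,m(j_0,\lambda))^T$ onto the line spanned by
$\Psi^{-1}(1,m(j_1,\lambda))^T$, where $\lambda=\lambda(k_*+\xi\eta)$. For these
$\lambda$ the Poisson kernel of $\lambda(k_*)+i\eta$ is at least $c/\eta$. Since
$k_*\in\mathcal A$, Lemma \ref{weyl} shows that $f_{j_0}$ and $f_{j_1}$, as
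functions of $\xi$, differ from constants by $o(1)$ in $L_2(-1;1)$.

Pass to a subsequence along which these differences tend to zero almost
everywhere, and along which the two constants, the number $e^{i\phi}$ and the
matrices $D(n\theta_{j_0}/2)$, $D(n\theta_{j_1}/2)$ converge. None of the latter
objects depends on $\xi$, and $\Psi(k)\to\Psi(k_0)$. In the limit \eqref{prod}
yields a real $\phi$ and nonzero vectors $v,w\in\mathbb C^2$ such that
\[
 \det\bigl(e^{H(\xi,\phi)}v,\ w\bigr)=0
\]
for almost every $\xi\in(-1;1)$. By analyticity this holds for all real $\xi$.
Since $H^2=(1-\xi^2)I$, we have $e^{H(\xi,\phi)}-D(\xi)\to0$ as
$\xi\to+\infty$. Hence $v_1w_2e^{i\xi}-v_2w_1e^{-i\xi}\to0$, so that
$v_1w_2=v_2w_1=0$. Thus $v$ and $w$ are multiples of the same basis vector. This
is impossible for $\xi=0$, because the off-diagonal entries of $e^{H(0,\phi)}$
are $e^{\pm i\phi}\sinh1\ne0$. Part (a) is proved.

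\emph{5. Generic potentials.} The functions satisfying \eqref{four} are dense in
the real space $L_1(0;1)$: it suffices to add a small multiple of $\{x\}$ to a
trigonometric polynomial. The requirements on $\omega$ do not involve $q_0$.
Taking $t$ close to one in (a), we see that $\La$ has purely singular spectrum
for a dense set of $q$. By a theorem of Simon \cite{Si}, the operators with
purely singular spectrum form a $G_\delta$ set in any complete metric space of
self-adjoint operators in which convergence implies strong resolvent
convergence. This applies here, because a periodic potential is bounded as a
form on $H^1(\R_+)$ by a constant times its norm in $L_1(0;1)$. Part (b) follows.
\end{proof}

\end{document}
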